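\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\title{Krein numbers of the injection scheme and\\
the quantum query complexity of index erasure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The index erasure problem, posed by Shi in 2002, asks a quantum algorithm to
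prepare the uniform superposition over the image of an injection
$f\colon[n]\to[m]$ given by an oracle. Ambainis-Magnin-Roetteler-Roland showed
that order $\sqrt n$ queries are needed if the workspace must be left clean.
Lindzey-Rosmanis removed this condition by estimating Krein numbers of the
injection scheme, but only for $m$ much larger than $n$. The aim of this paper
is to solve the problem with no restriction on the parameters. For all $m>n$
and every prescribed fidelity, we determine the query complexity up to an
absolute constant factor. In particular, the bounded-error complexity is
$\Theta(\sqrt n)$ already for $m=2n$. We also show that for $m\ge 2n$ the
preparation of $k\le n$ copies takes $\Theta(\sqrt{kn})$ queries, and that
below this threshold the fidelity is exponentially small in $k$. The proofs
rest on exact formulas for Krein numbers and on a contiguity relation, in the
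manner of the work of Bannai-Kurihara-Zhao-Zhu on nonbinary Johnson schemes.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Krein numbers describe how the eigenspaces of an association scheme multiply.
They are usually studied for the sake of $Q$-polynomial structures and
feasibility conditions (see \cite{BI}), but they also control one of the basic
problems on quantum algorithms. Let $m>n$, and suppose that an injection
$f\colon[n]\to[m]$ is given by an oracle. One query prepares the state
$n^{-1/2}\sum_x\ket{x}\ket{f(x)}$. The \emph{index erasure} problem asks
instead for
\[
 \psi_f=\frac1{\sqrt n}\sum_{x=1}^n\ket{f(x)}\in\C^m .
\]
It was posed by Shi~\cite{Shi}. An efficient solution would give a quantum
algorithm for graph isomorphism, and Aharonov-Ta-Shma~\cite{AT} related such
states to the whole class of statistical zero knowledge. Amplitude
amplification~\cite{BHMT} solves the problem with $O(\sqrt n)$ queries.

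Lower bounds were first obtained from the set equality problem, see
Midrij\=anis~\cite{Mid} and Zhandry~\cite{Zha}, but this route cannot go beyond
$n^{1/3}$. Ambainis-Magnin-Roetteler-Roland~\cite{AMRR} proved the bound
$\Omega(\sqrt n)$ in the \emph{coherent} case, where the workspace has to be
returned to its initial state. They asked about the \emph{non-coherent} case,
where it may be left in any state depending on $f$. This is the case that
matters for the application to graph isomorphism. Lindzey-Rosmanis~\cite{LR}
discovered that it is governed by the Krein numbers of the association scheme
on injections, and proved the bound $\Omega(\sqrt n)$ from asymptotic estimates
of these numbers. Their theorem needs a very large range. The conference
version assumes $m\ge n^{3\sqrt n}$, and we know of no version of the argument
that reaches $m\le n^3$. To our knowledge the problem has remained open for
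smaller ranges, including the natural case $m=O(n)$.

In a different context, Bannai-Kurihara-Zhao-Zhu~\cite{BKZZ}, following
Cramp\'e-Vinet-Zaimi-Zhang~\cite{CVZZ}, proved that all nonbinary Johnson
schemes and all schemes from attenuated spaces are bivariate $Q$-polynomial.
Their idea is to compute the Krein numbers of the generators exactly. They
separate the fiber from the base, and they pass from $J(m,n)$ to $J(m-1,n-1)$
by a contiguity relation for Hahn polynomials. One generator then turns out to
fix the first degree and to change the second by at most one. The injection
scheme is also fibered over $J(m,n)$, with a symmetric group as the fiber. We
carry out the corresponding computation for it, and this settles the index
erasure problem for all parameters.

Throughout the paper we put $p=n/m$. Let $Q_k(n,m;F)$ be the least number of
queries with which $\psi_f^{\otimes k}$ can be prepared non-coherently, for
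every injection $f$, with fidelity (squared overlap) at least $F$. Our main
results are the following two theorems, in which $C$ is an absolute constant.

\begin{thm}\label{thm:main1}
Let $m>n\ge1$. If $F\le p$, then $Q_1(n,m;F)=0$. If $p<F\le1$, then
\[
 \max\Bigl\{1,\ \frac{r(F)\sqrt n}{11}\Bigr\}\le Q_1(n,m;F)
 \le C\bigl(1+r(F)\sqrt n\bigr),
 \quad\text{where}\quad r(F)=\frac{F-p}{(1-p)\sqrt F}.
\]
\end{thm}

\begin{thm}\label{thm:main2}
Let $m>n\ge k\ge1$. Then $Q_k(n,m;1)\le C\sqrt{kn}$. On the other hand, every
algorithm with at most $10^{-3}\sqrt{kn}$ queries prepares $\psi_f^{\otimes k}$
with fidelity at most $\exp(-10^{-3}k(1-p))$, on average over $f$.
\end{thm}

Thus, for every $m>n$, including $m=n+1$, it takes $\Theta(\sqrt n)$ queries to
halve the error $1-p$ of the trivial algorithm. For $m\ge2n$ and $k\le n$ we
get $Q_k(n,m;2/3)=\Theta(\sqrt{kn})$, using Theorem~\ref{thm:main1} for bounded
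$k$ and Theorem~\ref{thm:main2} otherwise. We have not tried to optimize the
constants.

Several ingredients come from earlier work. Measuring progress by comparing two
Young diagrams below their first rows is due to \cite{AMRR}; see also
Rosmanis~\cite{Ros} for related estimates on permutations. The reduction of the
non-coherent problem to Krein numbers is due to \cite{LR}. The exponential
weights in Section~\ref{sec:proof2} are those of the multiplicative adversary
method of Ambainis~\cite{Amb} and \v{S}palek~\cite{Spa}. The algorithm in
Section~\ref{sec:upper1} uses a short form of the coherent state exchange of
Leung-Toner-Watrous~\cite{LTW}.

The paper is arranged as follows. Section~\ref{sec:prelim} reviews association
schemes and query algorithms. Section~\ref{sec:injection} describes the
injection scheme and computes the Krein numbers that we need.
Theorem~\ref{thm:main1} is proved in Section~\ref{sec:proof1}, and
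Theorem~\ref{thm:main2} in Section~\ref{sec:proof2}. In
Section~\ref{sec:johnson} we compare our formulas with those for Johnson
schemes and mention some questions.

\section{Association schemes and quantum query algorithms}
\label{sec:prelim}

In this section we fix the notation and explain how Krein numbers bound the
fidelity of an algorithm.

\subsection{Association schemes}

We follow Bannai-Ito~\cite{BI}. Consider a symmetric association scheme on a
finite set $X$, with primitive idempotents $\{E_\alpha\}_{\alpha\in\cJ}$. They
act on $L^2(X)$, whose inner product is taken with respect to the uniform
probability measure. The \emph{Krein numbers} are defined by
\[
 (|X|E_\gamma)\circ(|X|E_\beta)=\sum_{\alpha}q^\alpha_{\gamma\beta}\,|X|E_\alpha ,
\]
where $\circ$ is the entrywise product. The matrices
$\omega_\alpha=|X|E_\alpha/\tr E_\alpha$ are the \emph{spherical functions}.

Let $(\psi_f)_{f\in X}$ be real unit vectors in $\C^m$ whose Gram matrix
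$\Theta$ lies in the Bose-Mesner algebra. Define a matrix $K$ on $\cJ$ by
\begin{equation}\label{eq:K}
 \Theta\circ E_\beta=\sum_\alpha K(\alpha,\beta)E_\alpha .
\end{equation}
Its entries are nonnegative by the Schur product theorem. Its rows sum to $1$,
because $\Theta\circ I=I$. The quantity
$K(\alpha,\beta)\tr E_\alpha=\tr((\Theta\circ E_\beta)E_\alpha)$ is symmetric
in $\alpha$ and $\beta$, so \eqref{eq:K} is equivalent to
\begin{equation}\label{eq:K2}
 \Theta\circ\omega_\alpha=\sum_\beta K(\alpha,\beta)\,\omega_\beta .
\end{equation}

\subsection{Quantum query algorithms}

From now on $X$ is the set of injections $[n]\to[m]$. The standard oracle maps
$\ket{x}\ket{y}$ to $\ket{x}\ket{y+f(x)\bmod m}$. Its inverse and its controlled
version can each be implemented with one query. Our algorithms use this oracle.
Our lower bounds hold for every oracle of the form
\begin{equation}\label{eq:oracle}
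 O_f=\sum_{x=1}^n\ket{x}\bra{x}\otimes V_{x,f(x)},
\end{equation}
where the $V_{x,y}$ are fixed unitary operators.

An algorithm with $T$ queries consists of a finite-dimensional Hilbert space
$\cW$, a unit vector $v\in\cW$, and unitary operators $U_1,\dots,U_T$, none of
which depends on $f$. Its states are
\[
 \Phi_0(f)=v,\qquad \Phi_t(f)=U_tO_f\Phi_{t-1}(f)\quad(1\le t\le T).
\]
We regard $\Phi_t$ as a unit vector in $L^2(X)\otimes\cW$. The space $\cW$ has
an output register $(\C^m)^{\otimes k}$ as a tensor factor. The
\emph{fidelity} on the input $f$ is
$\norm{(\bra{\psi_f}^{\otimes k}\otimes I)\Phi_T(f)}^2$. Nothing is required of
the other registers.

Define $M\colon L^2(X)\otimes(\C^m)^{\otimes k}\to L^2(X)$ by
$(M\phi)(f)=\langle\psi_f^{\otimes k},\phi(f)\rangle$. Then $MM^*=I$, so $M^*M$
is an orthogonal projection. Omitting identity factors from the notation, the
average fidelity is $\norm{M\Phi_T}^2$. The next lemma is a form of the
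reduction in \cite{LR}.

\begin{lem}\label{lem:fidelity}
Suppose that $\Theta$ lies in the Bose-Mesner algebra of a symmetric
association scheme on $X$. Let $g\ge0$ be a function on $\cJ$, and let
$\Phi\in L^2(X)\otimes\cW$ satisfy $E_\alpha\Phi=0$ whenever $g(\alpha)=0$.
Then
\[
 \norm{M\Phi}^2\le\max_\alpha\,(K^kg)(\alpha)\cdot
 \sum_{\alpha:\,g(\alpha)>0}\frac{\norm{E_\alpha\Phi}^2}{g(\alpha)} .
\]
\end{lem}

\begin{proof}
Put $\Gamma=\sum_\alpha g(\alpha)E_\alpha$. The $(f,f')$ entry of $M\Gamma M^*$
is $\Theta(f,f')^k\,\Gamma(f,f')$. By \eqref{eq:K} we get
$M\Gamma M^*=\sum_\alpha(K^kg)(\alpha)E_\alpha$, and hence
$\norm{M\Gamma^{1/2}}^2=\max_\alpha(K^kg)(\alpha)$. Now write
$\Phi=\Gamma^{1/2}(\Gamma^{-1/2}\Phi)$, with the inverse taken on the range of
$\Gamma$.
\end{proof}

\section{Injection schemes}
\label{sec:injection}

Subsection~\ref{sec:sym} collects facts on symmetric groups, and
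Subsection~\ref{sec:scheme} describes the injection scheme. Its Krein numbers
are computed in Subsection~\ref{sec:krein}.

\subsection{Symmetric groups and horizontal strips}
\label{sec:sym}

All partitions are padded with zeros to length $m$, and $\mu\pm\epsilon_i$ is
obtained from $\mu$ by adding or removing a box in row $i$. We write
$\lambda\prec\mu$ if $\mu_1\ge\lambda_1\ge\mu_2\ge\lambda_2\ge\cdots$. Let
$S^\mu$ be the irreducible representation indexed by $\mu$, realized by real
orthogonal matrices, and let $d_\mu$ be its dimension. We use the hook length
formula and the following standard facts \cite{Sag,OV}, where $\mu\vdash m$.

\begin{enumerate}[label=$(\mathrm{S}\arabic*)$]
\item\label{S1} The restriction of $S^\mu$ to $\Sy_{m-1}$ is
$\bigoplus_iS^{\mu-\epsilon_i}$. For $\nu\vdash m-1$ we have
$\Ind S^\nu=\bigoplus_jS^{\nu+\epsilon_j}$.
\item\label{S2} For $l\le m$, the vectors of $S^\mu$ fixed by all permutations
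of $\{l+1,\dots,m\}$ form the $\Sy_l$-module $\bigoplus U_{\lambda\mu}$. The
sum is over the $\lambda\vdash l$ with $\lambda\prec\mu$, and
$U_{\lambda\mu}\cong S^\lambda$.
\item\label{S3} The Jucys-Murphy elements $L_s=\sum_{y<s}(y\ s)$ commute. The
element $L_m$ acts on $S^{\mu-\epsilon_i}\subset S^\mu$ as $\mu_i-i$, the
content of the removed box.
\end{enumerate}

For $\lambda\prec\mu$ put
\begin{equation}\label{eq:G}
 G_{\lambda\mu}(z)=\prod_{i=1}^m\frac{z-\lambda_i+i}{z-\mu_i+i},\qquad
 a_i(\lambda,\mu)=(\mu_i-\lambda_i)\prod_{j\ne i}
 \frac{\mu_i-i-\lambda_j+j}{\mu_i-i-\mu_j+j}.
\end{equation}
Thus $a_i(\lambda,\mu)$ is the residue of $G_{\lambda\mu}$ at $\mu_i-i$.
Coefficients of this shape are classical in the theory of Gelfand-Tsetlin
bases. We include a proof of the statement that we need.

\begin{lem}\label{lem:resolvent}
Let $\lambda\vdash l<m$ and $\lambda\prec\mu\vdash m$, and let
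$w\in U_{\lambda\mu}$ be a unit vector. Then
\[
 1+(m-l)\langle w,(z-L_m)^{-1}w\rangle=G_{\lambda\mu}(z).
\]
In particular, the component of $w$ in $S^{\mu-\epsilon_i}$ has squared norm
$a_i(\lambda,\mu)/(m-l)$. The $a_i(\lambda,\mu)$ are nonnegative, and their sum
is $m-l$.
\end{lem}

\begin{proof}
For large $z$ put $R_s=(z-L_s)^{-1}$ and $B_s=\prod_{t=s+1}^m(1+R_t)$. By
\ref{S3}, the operator $B_l$ multiplies $w$ by the product of $(z-c+1)/(z-c)$
over the contents $c$ of the boxes of $\mu/\lambda$. This product telescopes in
each row and equals $G_{\lambda\mu}(z)$. Also $B_l=1+\sum_{s=l+1}^mR_sB_s$.

Let $l<s<m$ and $\tau=(s\ \,s+1)$. From $L_{s+1}\tau=\tau L_s+1$ we get
$R_{s+1}\tau-\tau R_s=R_sR_{s+1}$. Since $\tau$ fixes both $w$ and $B_{s+1}w$,
\[
 \langle w,R_{s+1}B_{s+1}w\rangle
 =\langle w,R_s(1+R_{s+1})B_{s+1}w\rangle=\langle w,R_sB_sw\rangle .
\]
So each of the $m-l$ terms $\langle w,R_sB_sw\rangle$ equals
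$\langle w,R_mw\rangle$, which proves the formula. The other assertions follow
by taking residues.
\end{proof}

For $\nu\vdash m-1$ and $\mu=\nu+\epsilon_j$ put $t(\nu,\mu)=d_\mu/(md_\nu)$.
If $\mu_1>\mu_2$, the hook length formula gives
$t(\mu-\epsilon_1,\mu)=\prod(1-1/\eta)$, where $\eta$ runs over the hook
lengths greater than $1$ in the first row of $\mu$. These include
$2,\dots,\mu_1-\mu_2$, so
\begin{equation}\label{eq:hook}
 t(\mu-\epsilon_1,\mu)\le\frac1{\mu_1-\mu_2}.
\end{equation}

\subsection{The scheme on injections}
\label{sec:scheme}

Put $D=m-n$, and let $H$ be the symmetric group on $\{n+1,\dots,m\}$.
Restricting permutations to $[n]$ identifies $X$ with $\Sy_m/H$. We have
$L^2(\Sy_m)=\bigoplus_\mu S^\mu\otimes S^\mu$, where right translations act on
the second factor. By \ref{S2},
\[
 L^2(X)=\bigoplus_{(\lambda,\mu)\in\cJ}S^\mu\otimes U_{\lambda\mu},\qquad
 \cJ=\{(\lambda,\mu)\mid\lambda\vdash n,\ \mu\vdash m,\ \lambda\prec\mu\}.
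\]
This is a multiplicity-free sum of real representations of $\Sy_m\times\Sy_n$.
Hence the orbits of this group on $X\times X$ form a symmetric association
scheme, the \emph{injection scheme}; see \cite{DIL,LR}. Its primitive
idempotents $E_{\lambda\mu}$ are the projections onto the above summands.

If $f,f'$ are the restrictions of $\sigma,\sigma'\in\Sy_m$ and
$\pi=\sigma^{-1}\sigma'$, then
\begin{equation}\label{eq:spherical}
 \omega_{\lambda\mu}(f,f')=\frac1{d_\lambda}\sum_w\langle w,\pi w\rangle,
 \qquad \Theta(f,f')=\langle\psi_f,\psi_{f'}\rangle=\langle\psi,\pi\psi\rangle .
\end{equation}
Here $w$ runs over an orthonormal basis of $U_{\lambda\mu}$, and
$\psi=n^{-1/2}\sum_{y\le n}\ket y\in\C^m$. Let $o=((n),(m))$ and
$e=((n),(m-1,1))$. Decomposing $\psi$ along $\C^m=S^{(m)}\oplus S^{(m-1,1)}$
gives
\begin{equation}\label{eq:Theta}
 \Theta=p\,\omega_o+(1-p)\,\omega_e,\qquad
 K(\alpha,\beta)=p\,\delta_{\alpha\beta}+\frac{1-p}{m-1}\,q^\alpha_{e\beta}.
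\end{equation}
So computing $K$ is the same as computing the Krein numbers
$q^\alpha_{e\beta}$.

To $\alpha=(\lambda,\mu)\in\cJ$ we attach two degrees,
\[
 h(\alpha)=m-\mu_1,\qquad
 b(\alpha)=\sum_{i\ge2}(\mu_i-\lambda_i)=D-(\mu_1-\lambda_1).
\]
Note that $h=(n-\lambda_1)+b$ and $\mu_2\le h$. Informally, $h$ counts the
values of $f$ that are known, and $b$ counts those whose indices have been
erased.

\subsection{Krein numbers $q^{\alpha}_{e\beta}$}
\label{sec:krein}

\begin{prop}\label{prop:krein}
Let $\alpha=(\lambda,\mu)$ and $\beta=(\lambda',\mu')$ be distinct elements of
$\cJ$. Then $K(\alpha,\beta)=0$ unless $\lambda'=\lambda$ and
$\mu-\epsilon_i=\mu'-\epsilon_j=\nu$ for some $i\ne j$. In that case
\begin{equation}\label{eq:krein}
 K(\alpha,\beta)=\frac{1-p}{m-1}\,q^\alpha_{e\beta}
 =\frac{a_i(\lambda,\mu)\,a_j(\lambda,\mu')\,t(\nu,\mu')}{n}.
\end{equation}
Moreover, for every $\nu\vdash m-1$ with $\lambda\prec\nu$,
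\begin{equation}\label{eq:sumrule}
 \sum_{j:\ \lambda\prec\nu+\epsilon_j}
 a_j(\lambda,\nu+\epsilon_j)\,t(\nu,\nu+\epsilon_j)=1 .
\end{equation}
\end{prop}

\begin{proof}
Let $\Pi_{\mu'}$ denote the projection onto the $\mu'$-isotypic component of an
$\Sy_m$-module, and let $\Pi_H$ denote averaging over $H$. These commute.

By \eqref{eq:spherical}, the product $\Theta\circ\omega_{\lambda\mu}$ is the
average of the matrix coefficients of the vectors
$w\otimes\psi\in S^\mu\otimes\C^m$. The map
$w\mapsto\Pi_{\mu'}(w\otimes\psi)$ on $U_{\lambda\mu}$ commutes with
$\Sy_n\times H$. Write the $\mu'$-isotypic component as $S^{\mu'}$ tensored
with a multiplicity space. By \ref{S2}, the map is zero unless
$\lambda\prec\mu'$, and then it is an isometry onto $U_{\lambda\mu'}$ tensored
with a fixed vector. So \eqref{eq:K2} shows that $K(\alpha,\beta)=0$ for
$\lambda'\ne\lambda$, and that
\begin{equation}\label{eq:Knorm}
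 K((\lambda,\mu),(\lambda,\mu'))=\norm{\Pi_{\mu'}(w\otimes\psi)}^2
\end{equation}
for any unit vector $w\in U_{\lambda\mu}$.

Next let $\lambda\prec\nu\vdash m-1$ and $v\in U_{\lambda\nu}$. The module
$\Ind S^\nu$ is an orthogonal sum of $m$ translates of $S^\nu$, and we regard
$v$ as a vector in the untranslated one. We claim that for
$\mu'=\nu+\epsilon_j$ with $\lambda\prec\mu'$,
\begin{equation}\label{eq:ind}
 \norm{\Pi_H\Pi_{\mu'}v}^2=\frac{a_j(\lambda,\mu')\,t(\nu,\mu')}{D}\norm v^2 .
\end{equation}
By Schur's lemma, $\Pi_{\mu'}$ multiplies all squared norms in $S^\nu$ by the
same constant. Computing $\tr\Pi_{\mu'}=d_{\mu'}$ over the $m$ translates shows
that this constant is $t(\nu,\mu')$. The vector $\Pi_{\mu'}v$ lies in the copy
of $U_{\lambda\nu}$ inside $S^\nu\subset S^{\mu'}$. This copy and
$U_{\lambda\mu'}$ are isomorphic irreducible $\Sy_n$-modules. The orthogonal
projections from each to the other are adjoint homomorphisms, so they multiply
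squared norms by the same constant. One of them is the restriction of $\Pi_H$.
The other is the restriction of the projection onto $S^\nu$, whose constant is
$a_j(\lambda,\mu')/D$ by Lemma~\ref{lem:resolvent}. This proves
\eqref{eq:ind}.

If $\lambda\not\prec\mu'$, then $\Pi_H\Pi_{\mu'}v=0$. Furthermore, $\Pi_Hv$ is
the average of $D$ orthogonal translates of $v$, so
$\norm{\Pi_Hv}^2=\norm v^2/D$. Summing \eqref{eq:ind} over $\mu'$ gives
\eqref{eq:sumrule}.

Finally let $\mu'\ne\mu$. The vector $w\otimes\sum_{y=1}^m\ket y$ lies in a
copy of $S^\mu$, and therefore
\[
 \Pi_{\mu'}(w\otimes\psi)
 =-\frac1{\sqrt n}\,\Pi_{\mu'}\Bigl(w\otimes\sum_{y>n}\ket y\Bigr)
 =-\frac D{\sqrt n}\,\Pi_H\Pi_{\mu'}(w\otimes\ket m).
\]
We have $S^\mu\otimes\C^m=\bigoplus_i\Ind S^{\mu-\epsilon_i}$, with
$S^\mu\otimes\ket m$ as the untranslated part. By \ref{S1}, only the summand
with $\nu=\mu-\epsilon_i=\mu'-\epsilon_j$ can contribute, if there is one. The
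component $v$ of $w$ in $S^\nu$ lies in $U_{\lambda\nu}$, and
$\norm v^2=a_i(\lambda,\mu)/D$. Now \eqref{eq:Knorm} and \eqref{eq:ind} give
\eqref{eq:krein}.
\end{proof}

Thus the Markov chain $K$ fixes $\lambda$, and it changes $b$ and $h$ by the
same amount, which is $-1$, $0$ or $1$. Let $K_+(\alpha)$ and $K_-(\alpha)$ be
the probabilities that a step from $\alpha$ increases and decreases $b$,
respectively.

\begin{cor}\label{cor:drift}
Let $\alpha\in\cJ$, $h=h(\alpha)$ and $b=b(\alpha)$. Then
\[
 K_+(\alpha)\ge\frac{D-b}{m}\Bigl(1-\frac{2h}{n}\Bigr),\qquad\text{and}\qquad
 K_-(\alpha)\le\frac{2b(1-p)}{n}\quad\text{if }h\le\frac m4+1 .
\]
\end{cor}

\begin{proof}
Write $\alpha=(\lambda,\mu)$ and $a_i=a_i(\lambda,\mu)$. For $i=1$ the factors
of the product in \eqref{eq:G} are at least $1$. Hence $D-b\le a_1\le D$ and
$\sum_{i\ge2}a_i\le b$.

For the first inequality we may assume $b<D$ and $h\le n/2$. Then
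$\nu=\mu-\epsilon_1$ is a partition with $\lambda\prec\nu$. By
\eqref{eq:krein}, \eqref{eq:sumrule} and \eqref{eq:hook},
\[
 K_+(\alpha)=\frac{a_1}{n}\bigl(1-a_1t(\nu,\mu)\bigr)
 \ge\frac{D-b}{n}\Bigl(1-\frac D{m-2h}\Bigr)
 \ge\frac{D-b}{n}\cdot\frac{n-2h}{m}.
\]

A step that decreases $b$ goes to some $\mu'=\mu-\epsilon_i+\epsilon_1$ with
$i\ge2$. Here $\mu'_1-\mu'_2\ge m-2(h-1)\ge m/2$ and $a_1(\lambda,\mu')\le D$.
By \eqref{eq:krein} and \eqref{eq:hook}, this step has probability at most
$2a_iD/(mn)$. Summing over $i$ gives the second inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}
\label{sec:proof1}

Corollary~\ref{cor:drift} shows that the target state forces $b$ to grow. The
lower bounds will follow once we know that queries make $b$ grow slowly. Put
$P_j=\sum_{b(\alpha)\ge j}E_\alpha$.

\begin{prop}\label{prop:queries}
Let $\Phi_T$ be the final state of an algorithm with $T\le n/4$ queries.
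\begin{enumerate}[label=$(\roman*)$]
\item If $h(\alpha)>T$, then $E_\alpha\Phi_T=0$.
\item For every $j\ge0$,
\[
 \norm{P_j\Phi_T}^2\le\frac1{j!}\Bigl(\frac{16(1-p)T^2}{n}\Bigr)^j .
\]
\end{enumerate}
\end{prop}

\subsection{A contiguity relation}

Consider a query at the index $x=n$. It commutes with right translations by the
stabilizer $\Sy'\cong\Sy_{m-1}$ of the point $n$ in $\Sy_m$. We therefore
compare the decomposition of $L^2(X)$ under $\Sy_n$ with its decomposition
under $\Sy'$. Both groups contain $\Sy_{n-1}$.

Fix $\mu\vdash m$ and $\kappa\vdash n-1$. The part of $L^2(X)$ of type $\mu$
under $\Sy_m$ and of type $\kappa$ under $\Sy_{n-1}$ is the \emph{block}
\[
 S^\mu\otimes S^\kappa\otimes\cM,\qquad
 \cM=\Hom_{\Sy_{n-1}}\bigl(S^\kappa,(S^\mu)^H\bigr).
\]
By \ref{S1}--\ref{S3}, the space $\cM$ has two orthogonal decompositions into
lines.
\begin{itemize}
\item The first is indexed by the $\lambda\vdash n$ with
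$\kappa\subset\lambda\prec\mu$. These are the eigenlines of $L_n$, and the
eigenvalue is the content of $\lambda/\kappa$.
\item The second is indexed by the types $\nu$ under $\Sy'$, where
$\kappa\prec\nu\subset\mu$. These are the eigenlines of
$L'=\sum_{y\ne n}(y\ n)$, and the eigenvalue is the content of $\mu/\nu$.
\end{itemize}
In each case the eigenvalues are distinct. Let $A$ be the projection onto the
line $\lambda=\kappa+\epsilon_1$, and let $B$ be the projection onto the line
$\nu=\mu-\epsilon_1$. If the line does not occur, the projection is zero. Put
$j(\kappa,\mu)=\sum_{i\ge2}(\mu_i-\kappa_i)$.

\begin{lem}\label{lem:contiguity}
Suppose that $\cM\ne0$, $j=j(\kappa,\mu)\ge1$ and $h=m-\mu_1\le n/4$. Put
$\ell_i=\mu_i-i$ and $c_i=\kappa_i-i$. If $\kappa\prec\mu$ and
$\kappa_1<\mu_1$, then $A$ and $B$ have rank one, and the angle $\varphi$
between their ranges satisfies
\begin{equation}\label{eq:contiguity}
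 \cos^2\varphi=\prod_{i\ge2}\Bigl(1-
 \frac{(\ell_1-c_1)(\ell_i-c_i)}{(\ell_1-\ell_i)(c_1-c_i)}\Bigr).
\end{equation}
Otherwise $A=B=0$. In both cases $\norm{A-B}^2\le4j(1-p)/n$.
\end{lem}

\begin{proof}
We have $\kappa\subset\mu$ and $\kappa_1=n-1-(h-j)\ge n-h\ge\mu_2$. Hence each
of the conditions $\kappa+\epsilon_1\prec\mu$ and $\kappa\prec\mu-\epsilon_1$
holds exactly when $\kappa\prec\mu$ and $\kappa_1<\mu_1$. Assume from now on
that this is so.

Put $N=D+1$. By \ref{S2}, the elements of $\cM$ fixed by all permutations of
$\{n,\dots,m\}$ form a line. Let $s$ be a real unit vector on it. On
$H$-invariant vectors, $1+\sum_{y>n}(n\ y)$ acts as $N$ times the average over
these permutations. So on $\cM$ we have
\begin{equation}\label{eq:rankone}
 L'=Z+N\ket s\bra s,\qquad\text{where } Z=L_n-1 .
\end{equation}
The transposition $(n\ m)$ fixes $s$ and conjugates $L'$ to $L_m$.
Lemma~\ref{lem:resolvent} with $l=n-1$ therefore gives the first of the
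identities
\[
 1+N\langle s,(z-L')^{-1}s\rangle=G_{\kappa\mu}(z),\qquad
 1-N\langle s,(z-Z)^{-1}s\rangle=\frac1{G_{\kappa\mu}(z)} .
\]
The second follows from the first by \eqref{eq:rankone} and the resolvent
identity.

Let $v_A$ and $v_B$ be real unit vectors in the ranges of $A$ and $B$. Then
$Zv_A=c_1v_A$ and $L'v_B=\ell_1v_B$. Taking residues at $\ell_1$ and $c_1$, we
find
\[
 N\langle s,v_B\rangle^2=(\ell_1-c_1)\prod_{i\ge2}\frac{\ell_1-c_i}{\ell_1-\ell_i},
 \qquad
 N\langle s,v_A\rangle^2=(\ell_1-c_1)\prod_{i\ge2}\frac{c_1-\ell_i}{c_1-c_i}.
\]
By \eqref{eq:rankone},
$(\ell_1-c_1)\langle v_A,v_B\rangle=N\langle v_A,s\rangle\langle s,v_B\rangle$.
Hence
\[
 \cos^2\varphi=\prod_{i\ge2}\frac{(\ell_1-c_i)(c_1-\ell_i)}{(\ell_1-\ell_i)(c_1-c_i)},
\]
which is \eqref{eq:contiguity}. All the factors lie in $[0,1]$.

For the estimate, note that $\ell_1-c_1=D+1-j\le D$ and
$\sum_{i\ge2}(\ell_i-c_i)=j$. For $i\ge2$ we have
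$\ell_1-\ell_i\ge m-2h\ge m/2$ and $c_1-c_i\ge n-2h\ge n/2$. Thus
$\norm{A-B}^2=\sin^2\varphi\le4jD/(mn)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:queries}}

The $\mu$-part of $L^2(\Sy_m)$ consists of the matrix coefficients of $S^\mu$,
and every function of $\sigma(x)$ is a matrix coefficient of $\C^m$. By
\ref{S1}, each constituent $S^{\mu'}$ of $S^\mu\otimes\C^m$ has
$\mu'_1\ge\mu_1-1$. So a query increases $h$ by at most one. The operators
$U_t$ commute with all $E_\alpha$, and $\Phi_0$ is constant on $X$. This
proves~(i).

For (ii), let $b'$ be the operator on $L^2(X)$ which acts as
$\sum_{i\ge2}(\nu_i-\kappa_i)$ on the vectors of type $\nu$ under $\Sy'$ and of
type $\kappa$ under $\Sy_{n-1}$. Let $P_j^{(n)}$ be its spectral projection for
the eigenvalues at least $j$. Since it is built from right translations by
$\Sy'$, it commutes with multiplication by any function of $f(n)$.

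Regard $b$ as the operator $\sum_\alpha b(\alpha)E_\alpha$. On the block
$(\kappa,\mu)$ we have
\[
 b=j(\kappa,\mu)-1+A,\qquad b'=j(\kappa,\mu)-1+B .
\]
So for $j\ge1$ the difference $P_j-P_j^{(n)}$ vanishes on the blocks with
$j(\kappa,\mu)\ne j$. On the remaining blocks it equals $A-B$, and there
$P_{j-1}=P_{j-1}^{(n)}=I$.

For $x\in[n]$, define $P^{(x)}_j$ by conjugating $P_j^{(n)}$ with the right
translation by $(x\ n)$. This translation commutes with every $E_\alpha$. Put
$P'_j=\sum_xP_j^{(x)}\otimes\ket x\bra x$. By \eqref{eq:oracle}, $P_j'$
commutes with the query. Put $\varphi_j=\sqrt{4j(1-p)/n}$. For $j\ge1$ and any
vector $\Phi$ supported on $h\le n/4$, Lemma~\ref{lem:contiguity} now gives
\begin{equation}\label{eq:halfstep}
 \norm{P'_j\Phi}\le\norm{P_j\Phi}+\varphi_j\norm{P_{j-1}\Phi},\qquad
 \norm{P_j\Phi}\le\norm{P'_j\Phi}+\varphi_j\norm{P'_{j-1}\Phi}.
\end{equation}

Let $y_{2t}(j)=\norm{P_j\Phi_t}$ and $y_{2t+1}(j)=\norm{P'_j\Phi_t}$. Apply the
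first inequality in \eqref{eq:halfstep} just before each query and the second
just after it. This is allowed by (i), and it yields
\[
 y_{s+1}(j)\le y_s(j)+\varphi_j\,y_s(j-1)\qquad(0\le s<2T,\ j\ge1).
\]
Moreover $y_s(0)=1$, and $y_0(j)=0$ for $j\ge1$. By induction,
$y_s(j)\le\binom sj\varphi_1\cdots\varphi_j$. Hence
\[
 \norm{P_j\Phi_T}^2\le\frac{(2T)^{2j}}{(j!)^2}\cdot j!\,\Bigl(\frac{4(1-p)}n\Bigr)^j ,
\]
which is (ii). \qed

\subsection{The lower bound}

Here $k=1$. The uniform state $u=m^{-1/2}\sum_y\ket y$ has fidelity $p$ and
needs no query. Conversely, \eqref{eq:Theta} gives
$\Theta\circ E_o=pE_o+\frac{1-p}{m-1}E_e$, and $\frac{1-p}{m-1}\le\frac1m\le p$.
By Lemma~\ref{lem:fidelity} with $g$ the indicator function of $\{o\}$, an
algorithm without queries has average fidelity at most $p$.

The function $r$ increases from $0$ to $1$ on $[p,1]$. It therefore suffices to
show that an algorithm with $T\ge1$ queries and average fidelity $F>p$
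satisfies $r(F)\le11T/\sqrt n$. This is clear if $T>n/4$, so let $T\le n/4$.

Let $g$ be the indicator function of $\{b=0,\ h\le T\}$, and put
\[
 F_0=p+(1-p)\frac{2T}{n}.
\]
We claim that $Kg\le F_0$. By Proposition~\ref{prop:krein}, $(Kg)(\alpha)$
vanishes except in the following two cases, to which we apply
Corollary~\ref{cor:drift}.
\begin{itemize}
\item If $b(\alpha)=0$ and $h(\alpha)\le T$, then
$(Kg)(\alpha)\le1-K_+(\alpha)\le F_0$.
\item If $b(\alpha)=1$ and $h(\alpha)\le T+1$, then
$(Kg)(\alpha)\le K_-(\alpha)\le2(1-p)/n\le F_0$.
\end{itemize}
So Lemma~\ref{lem:fidelity} and Proposition~\ref{prop:queries}(i) show that
$\Phi'=\Phi_T-P_1\Phi_T$ satisfies $\norm{M\Phi'}^2\le F_0\norm{\Phi'}^2$.

Write $\theta(F)=\arcsin\sqrt F$ and $\gamma=\arcsin\norm{P_1\Phi_T}$. The
angle between $\Phi_T$ and the kernel of the projection $M^*M$ is $\theta(F)$.
If $\Phi'\ne0$, the angle between $\Phi'$ and this kernel is at most
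$\theta(F_0)$, and the angle between $\Phi_T$ and $\Phi'$ is $\gamma$. Hence
$\theta(F)\le\theta(F_0)+\gamma$, and this also holds if $\Phi'=0$. It follows
that
\begin{equation}\label{eq:angles}
 \sin(\theta(F)-\theta(p))\le\sin(\theta(F_0)-\theta(p))+\sin\gamma .
\end{equation}
For every $F'\in[p,1]$,
\[
 \sin(\theta(F')-\theta(p))=\frac{F'-p}{\sqrt{F'(1-p)}+\sqrt{p(1-F')}},
\]
and this lies between $\frac12\sqrt{1-p}\;r(F')$ and $\sqrt{1-p}\;r(F')$.

Since $F_0\ge2T/n$, we have $r(F_0)\le\sqrt{2T/n}$. By
Proposition~\ref{prop:queries}(ii), $\sin\gamma\le4T\sqrt{(1-p)/n}$. Dividing
\eqref{eq:angles} by $\sqrt{1-p}$, we obtain
\[
 \frac{r(F)}2\le\sqrt{\frac{2T}n}+\frac{4T}{\sqrt n}\le\frac{11T}{2\sqrt n},
\]
as required.

\subsection{The upper bound}
\label{sec:upper1}

Let $\iota=n^{-1/2}\sum_x\ket x$ and $\cQ=\C^n\otimes\C^m$. One query prepares
\[
 \chi=\frac1{\sqrt n}\sum_x\ket x\ket{f(x)}
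 =\sin\vartheta\;\iota\otimes\psi_f+\cos\vartheta\;\chi^\perp,
 \qquad\sin\vartheta=\frac1{\sqrt n},
\]
where $\chi^\perp$ is orthogonal to $\iota\otimes\C^m$. By amplitude
amplification~\cite{BHMT}, $2j+1$ queries prepare
\begin{equation}\label{eq:amplified}
 \sin\delta\;\iota\otimes\psi_f+\cos\delta\;\chi^\perp,\qquad\delta=(2j+1)\vartheta .
\end{equation}
Since $\vartheta$ is known, the exact version of amplitude amplification in
\cite{BHMT} prepares $\psi_f$ with fidelity $1$ in $O(\sqrt n)$ queries. Writing
$r=r(F)$, this proves the upper bound if $r>1/24$ or $n<64$.

Suppose that $r\le1/24$ and $n\ge64$. Take the least $j\ge0$ with
$\delta\ge\arcsin(6r)$, and put $\varsigma=\sin\delta$. Then
\[
 6r\le\varsigma\le6r+2\sin\vartheta\le\tfrac12,\qquad 2j+2\le3+10r\sqrt n .
\]
Put $\psi'=\psi_f-\sqrt p\,u$, which is orthogonal to $u$. The state
\eqref{eq:amplified} equals $\varsigma\,\iota\otimes\psi'+\xi$, where
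$\xi=\varsigma\sqrt p\;\iota\otimes u+\cos\delta\;\chi^\perp$. The vector $\xi$
lies in the orthogonal complement $\cQ_0$ of $\iota\otimes u^\perp$ in $\cQ$,
and
\[
 \norm\xi^2=1-(1-p)\varsigma^2,\qquad
 \langle\chi,\xi\rangle\ge\cos\vartheta\cos\delta\ge\tfrac34 .
\]

Let $\mathcal R=\C\varnothing\oplus\cQ$, where $\varnothing$ is a new unit
vector. With one more query, prepare $(\varnothing+\chi)/\sqrt2$ in a register
$\mathcal R$. Then apply the isometry
$\cQ\otimes\mathcal R\to\C^m\otimes\mathcal R\otimes\mathcal R$ given by
\begin{align*}
 (\iota\otimes v)\otimes y&\longmapsto v\otimes y\otimes\varnothing
   &&(v\in u^\perp,\ y\in\mathcal R),\\
 z\otimes\varnothing&\longmapsto u\otimes z\otimes\varnothing&&(z\in\cQ_0),\\
 z\otimes y&\longmapsto u\otimes y\otimes z&&(z\in\cQ_0,\ y\in\cQ).
\end{align*}
It does not depend on $f$. The first factor $\C^m$ is the output register. The
resulting state is $\varsigma\,\psi'\otimes J_0+u\otimes J_1$, where
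\[
 J_0=\frac{(\varnothing+\chi)\otimes\varnothing}{\sqrt2},\qquad
 J_1=\frac{\xi\otimes\varnothing+\chi\otimes\xi}{\sqrt2}.
\]
Here $\norm{J_0}=1$, $\norm{J_1}=\norm\xi$ and
$\langle J_0,J_1\rangle=\frac12\langle\chi,\xi\rangle$. Since
$\langle\psi_f,\psi'\rangle=1-p$ and $\langle\psi_f,u\rangle=\sqrt p$, the
fidelity is
\[
 \norm{(1-p)\varsigma J_0+\sqrt p\,J_1}^2
 =p+(1-p)\varsigma\bigl((1-2p)\varsigma+\sqrt p\,\langle\chi,\xi\rangle\bigr).
\]

The last bracket is at least $(\varsigma+\sqrt p)/6$. Indeed, the difference is
at least $(\frac56-2p)\varsigma+\frac7{12}\sqrt p$. This is clearly nonnegative
for $p\le\frac5{12}$, and otherwise it is at least
$\frac5{12}-p+\frac7{12}\sqrt p\ge0$. As $\varsigma\ge6r$, the fidelity is at
least $p+(1-p)r(r+\sqrt p)$.

Finally, $F-p\le r\sqrt F$ implies $\sqrt F\le\sqrt p+r$. Hence
$F=p+(1-p)r\sqrt F\le p+(1-p)r(r+\sqrt p)$. We have used $2j+2\le3+10r\sqrt n$
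queries, and the proof of Theorem~\ref{thm:main1} is complete. \qed

\begin{Rem}
For fixed $p$, this algorithm gains an amount of order $T/\sqrt n$ over the
trivial fidelity, and not only $T^2/n$. The gain comes from the overlap of
$J_0$ and $J_1$, so the algorithm uses the freedom to leave the workspace in a
state depending on $f$.
\end{Rem}

\section{Proof of Theorem~\ref{thm:main2}}
\label{sec:proof2}

The lower bound is deduced from the following proposition, in which the Krein
numbers are applied $k$ times.

\begin{prop}\label{prop:copies}
If $T+k\le n/24$, then every algorithm with $T$ queries prepares
$\psi_f^{\otimes k}$ with average fidelity at most
\[
 \exp\Bigl((1-p)\Bigl(\frac{32T^2}{n}-\frac k{12}\Bigr)\Bigr).
\]
\end{prop}

\subsection{Proof of Proposition~\ref{prop:copies}}

Let $g(\alpha)=2^{-b(\alpha)}$ if $h(\alpha)\le T$, and $g(\alpha)=0$
otherwise. By Proposition~\ref{prop:queries}, $\Phi_T$ satisfies the hypothesis
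of Lemma~\ref{lem:fidelity}, and
\begin{equation}\label{eq:moment}
 \sum_{\alpha}2^{b(\alpha)}\norm{E_\alpha\Phi_T}^2
 \le\sum_{j\ge0}2^j\norm{P_j\Phi_T}^2\le\exp\Bigl(\frac{32(1-p)T^2}{n}\Bigr).
\end{equation}
For $0\le t\le k$ define
\[
 g_t(\alpha)=e^{-t(1-p)/12}\,\zeta_t^{\,b(\alpha)},\qquad
 \zeta_t=\tfrac12e^{t/(6m)}\in\bigl[\tfrac12,\tfrac23\bigr].
\]
We show by induction that $K^tg\le g_t$. This is clear for $t=0$. Let $t<k$. A
step of $K$ changes $h$ by at most one, so $K^{t+1}g$ vanishes where $h>T+k$.
If $h(\alpha)\le T+k\le n/24$, then Corollary~\ref{cor:drift} gives, with
$b=b(\alpha)$,
\[
 K_+(\alpha)\ge\frac{D-b}{2m},\qquad K_-(\alpha)\le\frac{1-p}{12}.
\]
Therefore
\begin{align*}
 (K^{t+1}g)(\alpha)\le(Kg_t)(\alpha)
 &=g_t(\alpha)\bigl(1-(1-\zeta_t)K_+(\alpha)+(\zeta_t^{-1}-1)K_-(\alpha)\bigr)\\
 &\le g_t(\alpha)\exp\Bigl(-\frac{D-b}{6m}+\frac{1-p}{12}\Bigr)=g_{t+1}(\alpha),
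\end{align*}
where the last equality uses $D/m=1-p$. In particular
$K^kg\le e^{-k(1-p)/12}$. Lemma~\ref{lem:fidelity} and \eqref{eq:moment} finish
the proof. \qed

\subsection{The lower bound}

Let $k\le n$ and $T\le10^{-3}\sqrt{kn}$. Discarding some of the copies cannot
decrease the fidelity. If $n<1000$, then $T=0$, and the average fidelity is at
most $p\le e^{-(1-p)}\le\exp(-10^{-3}k(1-p))$.

If $n\ge1000$, keep $k'=\min\{k,\lfloor n/48\rfloor\}$ copies. Then
$k'\ge k/51$ and $T+k'\le n/24$. Moreover,
\[
 \frac{32T^2}n-\frac{k'}{12}\le\Bigl(32\cdot10^{-6}-\frac1{612}\Bigr)k\le-10^{-3}k ,
\]
so Proposition~\ref{prop:copies} gives the assertion.

\subsection{The upper bound}

This is a standard use of exact search. If exactly $i\ge1$ of $n$ items are
marked and $i$ is known, then a marked item can be found with certainty in
$O(\sqrt{n/i})$ queries \cite{BHMT}.

Let $y_1,\dots,y_k$ be elements of the image of $f$. The number of distinct
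ones can be read off from the list, and each has exactly one preimage. Finding
the preimages one after another takes
$O(\sum_{i\le k}\sqrt{n/i})=O(\sqrt{kn})$ queries, and it determines
$(f^{-1}(y_1),\dots,f^{-1}(y_k))$ with certainty. Pad this procedure with idle
queries so that its length does not depend on the list, and defer its
measurements. Running it, subtracting its result from $k$ index registers, and
running it backwards implements exactly
\[
 \ket{x_1,\dots,x_k}\ket{f(x_1),\dots,f(x_k)}\longmapsto
 \ket{0,\dots,0}\ket{f(x_1),\dots,f(x_k)} ,
\]
with indices taken modulo $n$. Applied to $\chi^{\otimes k}$, which costs
$k\le\sqrt{kn}$ queries, this map gives $\psi_f^{\otimes k}$. The proof of
Theorem~\ref{thm:main2} is complete. \qed

\section{Relation with Johnson schemes}
\label{sec:johnson}

The functions on $X$ that depend only on the image of $f$ form the part
$\lambda=(n)$ of $L^2(X)$. On this part the injection scheme reduces to the
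Johnson scheme $J(m,n)$, and our formulas reduce to known ones. For
$\alpha=((n),(m-j,j))$ and $\beta=((n),(m-j-1,j+1))$, formula \eqref{eq:krein}
becomes
\[
 q^\alpha_{e\beta}=\frac{m(m-1)(n-j)(m-j+1)(m-n-j)}{n(m-n)(m-2j)(m-2j+1)},
\]
which is the Krein number $q^j_{1,j+1}$ of $J(m,n)$. For $\kappa=(n-1)$ and
$\mu=(m-j,j)$, formula \eqref{eq:contiguity} becomes
\[
 \cos^2\varphi=\frac{(n-j)(m-j+1)}{n(m-2j+1)},\qquad
 \sin^2\varphi=\frac{j(m-n-j+1)}{n(m-2j+1)}.
\]
These are the two coefficients in the contiguity relation of \cite{CVZZ} (see
\cite[Lemma~3.1]{BKZZ}), once the Hahn polynomials are normalized to take the
value $1$ at $0$.

In general, the pair $(n-\lambda_1,b)$ plays the role of the bidegree of the
nonbinary Johnson scheme, and $E_e$ plays the role of the generator $E_{01}$.
Proposition~\ref{prop:krein} is then the counterpart of
\cite[Proposition~4.1(ii)]{BKZZ}.

\begin{Rem}
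Two questions remain. The first is the exact leading constant of $Q_1(n,m;F)$,
which our estimates do not determine. The second is the $q$-analogue, in which
the oracle evaluates an injective linear map and the target is the uniform
superposition over its image. Such a map is determined by few queries, so the
answer must have a different form. It would be interesting to know whether the
Krein numbers for attenuated spaces in \cite{BKZZ} lead to the optimal fidelity
for each number of queries.
\end{Rem}

\end{document}
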